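\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{recallmain}{Theorem~\ref{thm:main}}
\newtheorem*{recallindependent}{Theorem~\ref{thm:independent}}
\newtheorem*{recallcycle}{Theorem~\ref{thm:C4}}

\newcommand{\discr}{\varphi}

\title{Chromatic discrepancy of triangle-free graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The chromatic discrepancy $\discr(G)$ of a graph $G$ is the largest integer $d$ such that every proper colouring of $G$ uses at least $\chi(H)+d$ colours on some induced subgraph $H$. Corsini, Picasarri-Arrieta, Pierron, Pirot, and Robinson proved the sharp bound $\discr(G)\ge\chi(G)-2$ for triangle-free graphs. We give a simpler proof: take a vertex whose closed neighbourhood contains the most colours, delete those colour classes, and apply induction.

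The same step shows that, if any graph $G$ is properly coloured with $\chi(G)+k$ colours, then all the colours appear in the closed neighbourhood of an independent set of at most $k+1$ vertices. This strengthens the key lemma of Corsini et al., and shortens the proof of their bound for $C_4$-free graphs.
\end{abstract}

\section{Introduction}

A colouring of the vertices of a graph is \emph{proper} if adjacent vertices always get different colours. Even an optimal proper colouring may be wasteful on some induced subgraphs. Aravind, Kalyanasundaram, Sandeep, and Sivadasan~\cite{AKSS} measured the unavoidable waste by the \emph{chromatic discrepancy}
\[
    \discr(G)\coloneqq\min_{\sigma}\,\max_{H}\,\Big(|\sigma(V(H))|-\chi(H)\Big),
\]
where $\sigma$ ranges over the proper colourings of $G$, with any number of colours, and $H$ over the induced subgraphs of $G$. They proved that $\discr(G)\ge\frac12(\chi(G)-\omega(G))$, where $\omega(G)$ is the clique number, and asked whether the factor $\frac12$ is needed.

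\begin{question}
\label{question}
    Is $\chi(G)-\omega(G)$ always a lower bound on $\discr(G)$?
\end{question}

Aravind, Cambie, Cames van Batenburg, de Joannis de Verclos, Kang, and Patel~\cite{ACCJKP} showed that the answer is negative for each fixed clique number $\omega\ge3$. For triangle-free graphs they obtained $\discr(G)\ge\chi(G)-\log_2\chi(G)-1$. This remaining case of Question~\ref{question} was settled by Corsini, Picasarri-Arrieta, Pierron, Pirot, and Robinson~\cite{CPPPR}.

\begin{theorem}[{\cite[Theorem~1.1]{CPPPR}}]
\label{thm:main}
    If $G$ is a triangle-free graph, then $\discr(G)\ge\chi(G)-2$.
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}. The only earlier proof that we know of is the one in~\cite{CPPPR}. It rests on a covering lemma~\cite[Lemma~3.4]{CPPPR}: in a proper colouring with $\chi(G)+k$ colours, some $k+1$ or fewer closed neighbourhoods together contain every colour. That lemma is proved by dissolving one colour class into the others and applying induction to the \emph{new} colouring. The vertices obtained must then be made to work for the original colouring. This requires a stronger induction hypothesis, which prescribes the colour of one of them, and an analysis of where that vertex and each colour came from.

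We instead apply induction to a restriction of the \emph{given} colouring, so that nothing has to be translated back. Let $v$ be a vertex whose closed neighbourhood $N[v]$ contains a largest set $S$ of colours, and delete all the vertices with a colour in $S$. If anything remains, the chromatic number has dropped by at most $|S|-1$, by the choice of $v$. On the other hand, adding $N[v]$ to a non-empty induced subgraph of what remains brings in $|S|$ new colours and raises its chromatic number by at most $1$. The gain matches the loss, and the theorem follows.

The two operations involved are not new. Extracting a set of vertices and deleting the colour classes that it meets is the scheme of~\cite{ACCJKP}, also used in~\cite[Sections~4 and~5]{CPPPR}. Moving each vertex of one class to a colour missing from its neighbourhood is the classical argument behind b-colourings~\cite{IM}. It appears in~\cite[Lemma~3.4]{CPPPR}, and Kuhn and Wattenhofer~\cite{KW} use it to save one colour in each of several disjoint blocks of colours. Moreover, a most colourful closed neighbourhood was already used in~\cite{AKSS}, to bound $\discr$ in terms of the local chromatic number of Erd\H{o}s et al.~\cite{EFHKRS}. Our contribution is the observation that, when the deleted colours are exactly those of such a neighbourhood, the vertices that cannot be moved have no neighbour in the rest of the graph.

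The covering lemma is not needed in our proof, but the same step yields it in a stronger form. The new feature in the following statement is that $X$ is independent.

\begin{theorem}
\label{thm:independent}
    Let $\sigma$ be a proper colouring of a graph $G$ with exactly $\chi(G)+k$ colours, and let $U$ be one of its colour classes. Then $G$ has an independent set $X$ that meets $U$, has at most $k+1$ vertices, and is such that $N[X]$ contains every colour of $\sigma$.
\end{theorem}

Independence removes the longest case from the proof of a second result of Corsini et al. It concerns $C_4$-free graphs, that is, graphs with no cycle of length $4$, induced or not.

\begin{theorem}[{\cite[Theorem~1.6]{CPPPR}}]
\label{thm:C4}
    If $G$ is a $C_4$-free graph other than $K_3$, then $\discr(G)\ge\chi(G)-2$.
\end{theorem}

\paragraph{Outline of the paper.}
Section~\ref{sec:preliminaries} fixes the notation. Section~\ref{sec:triangle-free} recalls why Theorem~\ref{thm:main} is sharp and then proves it; the whole proof is in Section~\ref{sec:proof} and uses no outside result. The last two sections contain by-products: Theorem~\ref{thm:independent} is proved in Section~\ref{sec:general}, and Theorem~\ref{thm:C4} in Section~\ref{sec:C4}.

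\section{Preliminaries}
\label{sec:preliminaries}

Graphs are finite and simple, and the graph $G$ in each statement is non-empty. We write $N(v)$ for the set of neighbours of a vertex $v$, and set $N[v]\coloneqq N(v)\cup\{v\}$ and $N[X]\coloneqq\bigcup_{x\in X}N[x]$. The subgraph of $G$ induced by a set $X$ is denoted by $G[X]$. Given a colouring $\sigma$, a set of vertices $X$, or the subgraph that it induces, \emph{spans} the colours in $\sigma(X)$. A \emph{colour class} consists of all the vertices of one colour used by $\sigma$.

\section{Chromatic discrepancy of triangle-free graphs}
\label{sec:triangle-free}

This section is devoted to the main theorem.

\begin{recallmain}
    If $G$ is a triangle-free graph, then $\discr(G)\ge\chi(G)-2$.
\end{recallmain}

\subsection{Triangle-free graphs attaining the bound}

The following example comes from~\cite{AKSS}, and the argument from~\cite[Proposition~3.2]{CPPPR}. It plays no part in the proof of the bound.

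Let $M_2\coloneqq K_2$. For $k\ge3$, build $M_k$ from $M_{k-1}$ by adding, for each vertex $x$, a copy of $x$ joined to the neighbours of $x$ in $M_{k-1}$, and then an apex joined to all the copies. Mycielski~\cite{Myc} proved that $M_k$ is triangle-free and that $\chi(M_k)=k$.

\begin{proposition}
    For each $k\ge2$, we have $\discr(M_k)\le k-2$.
\end{proposition}

\begin{proof}
    Colour $M_2$ with $1$ and $2$. To pass from $M_{k-1}$ to $M_k$, give each copy the colour of its original, and give the apex colour $k$. An independent set of $M_k$ spanning $k$ colours would contain the apex, hence no copy, and so would span $k-1$ colours within $M_{k-1}$. As $M_2$ has no independent set spanning two colours, no such set exists. Thus each induced subgraph of $M_k$ misses a colour or contains an edge, and the bound follows.
\end{proof}

\subsection{The lower bound}
\label{sec:proof}

We prove the theorem in the following form.

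\begin{theorem}
\label{thm:sum}
    Let $\sigma$ be a proper colouring of a triangle-free graph $G$ with exactly $p$ colours. Then some induced subgraph $H$ of $G$ spans all $p$ colours and satisfies
    \[
        \chi(G)+\chi(H)\le p+2.
    \]
\end{theorem}

For such a subgraph, $|\sigma(V(H))|-\chi(H)=p-\chi(H)\ge\chi(G)-2$. Since $\sigma$ is arbitrary, this gives Theorem~\ref{thm:main}. The induction step uses one observation, which holds in every graph.

\begin{lemma}
\label{lem:delete}
    Let $\sigma$ be a proper colouring of a graph $G$, and let $v$ be a vertex that maximises $|\sigma(N[v])|$ within its colour class. Set $S\coloneqq\sigma(N[v])$, and let $G'$ be obtained from $G$ by deleting the vertices with a colour in $S$. If $G'$ is non-empty, then
    \[
        \chi(G)\le\chi(G')+|S|-1.
    \]
\end{lemma}

\begin{proof}
    Colour $G'$ properly with $\chi(G')$ new colours, and let the vertices with a colour in $T\coloneqq S\setminus\{\sigma(v)\}$ keep it. Only the class of $v$ remains. It is independent, so each of its vertices $u$ can be treated separately. If some colour of $T$ is missing from $N(u)$, give it to $u$. Otherwise $\sigma(N[u])\supseteq S$, and equality holds by the choice of $v$. Then $u$ has no neighbour in $G'$, and it can take any of the new colours.
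\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
    We use induction on $p$. Choose a vertex $v$ maximising $|\sigma(N[v])|$, and define $S$ and $G'$ as in Lemma~\ref{lem:delete}. The set $N(v)$ is independent, because $G$ is triangle-free. If $|S|=p$, as is the case when $p=1$, take $H\coloneqq G[N[v]]$; then $\chi(G)\le p$ and $\chi(H)\le2$.

    Otherwise, $\sigma$ uses $p-|S|\ge1$ colours on $G'$. By induction, they are spanned by an induced subgraph $H'$ of $G'$ with $\chi(G')+\chi(H')\le p-|S|+2$. Then $H\coloneqq G[V(H')\cup N[v]]$ spans all $p$ colours. As $v$ has no neighbour in $G'$, an optimal colouring of $H'$ extends to $H$ by reusing any of its colours on $v$ and spending one more on $N(v)$. Together with Lemma~\ref{lem:delete}, this gives
    \[
        \chi(G)+\chi(H)\le\big(\chi(G')+|S|-1\big)+\big(\chi(H')+1\big)\le p+2.\qedhere
    \]
\end{proof}

\section{Spanning all the colours in an arbitrary graph}
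\label{sec:general}

Without any assumption on triangles, the same induction proves our second statement.

\begin{recallindependent}
    Let $\sigma$ be a proper colouring of a graph $G$ with exactly $\chi(G)+k$ colours, and let $U$ be one of its colour classes. Then $G$ has an independent set $X$ that meets $U$, has at most $k+1$ vertices, and is such that $N[X]$ contains every colour of $\sigma$.
\end{recallindependent}

\begin{proof}
    We use induction on the number of colours. Choose $v\in U$ maximising $|\sigma(N[v])|$, and define $S$ and $G'$ as in Lemma~\ref{lem:delete}. If $G'$ is empty, take $X\coloneqq\{v\}$. Otherwise, by that lemma, the number of colours that $\sigma$ uses on $G'$ is
    \[
        \chi(G)+k-|S|\le\chi(G')+k-1.
    \]
    By induction, applied with any colour class, $G'$ has an independent set $X'$ of at most $k$ vertices whose closed neighbourhood spans these colours. Since $v$ has no neighbour in $G'$, we can take $X\coloneqq X'\cup\{v\}$.
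\end{proof}

A graph is \emph{locally $s$-colourable} if each closed neighbourhood induces an $s$-colourable subgraph. We recover the general bound from which Theorem~\ref{thm:main} is deduced in~\cite{CPPPR}.

\begin{corollary}[{\cite[Theorem~3.3]{CPPPR}}]
    Let $s\ge2$. If a locally $s$-colourable graph $G$ is properly coloured with exactly $\chi(G)+k$ colours, then they are all spanned by an induced subgraph of chromatic number at most $(s-1)(k+1)+1$.
\end{corollary}

\begin{proof}
    Take $G[N[X]]$, with $X$ as in Theorem~\ref{thm:independent}. One colour suffices for $X$, and $s-1$ colours suffice for each set $N(x)$ with $x\in X$.
\end{proof}

Corsini et al.\ conjecture that $\discr(G)\ge\chi(G)-s$ whenever $G$ is locally $s$-colourable~\cite[Conjecture~1]{CPPPR}. Our argument does not prove this for $s\ge3$, since adding $N[v]$ may then cost $s-1$ colours, whereas Lemma~\ref{lem:delete} saves only one.

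\section{Chromatic discrepancy of \texorpdfstring{$C_4$}{C4}-free graphs}
\label{sec:C4}

We finish with the application of Theorem~\ref{thm:independent} announced in the introduction. The case $k=0$ below and the two matchings in~(b) are taken from~\cite{CPPPR}. The proof given there also needs Brooks' Theorem, and a separate argument when $X$ is not independent.

\begin{recallcycle}
    If $G$ is a $C_4$-free graph other than $K_3$, then $\discr(G)\ge\chi(G)-2$.
\end{recallcycle}

\begin{proof}
    We may assume that $\chi(G)\ge3$, and so $G$ is not complete. Since $G$ is $C_4$-free, a vertex other than $x$ has at most one neighbour in $N(x)$. This has two consequences.
    \begin{enumerate}[label=(\alph*)]
        \item If $A\subseteq N(x)$ and $I$ is an independent set disjoint from $A\cup\{x\}$, then $G[A\cup I]$ is bipartite. Indeed, $G[A]$ has maximum degree at most $1$, and the vertices of $I$ are pendant or isolated in $G[A\cup I]$.
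        \item If $x$ and $y$ are non-adjacent, and $A\subseteq N(x)$ and $B\subseteq N(y)$ are disjoint, then $G[A\cup B]$ is bipartite. Indeed, the edges between $A$ and $B$ form a matching, and so do its other edges, which rules out an odd cycle.
    \end{enumerate}
    Let $\sigma$ be a proper colouring of $G$ with exactly $\chi(G)+k$ colours. It suffices to find a $(k+2)$-colourable induced subgraph that spans them all.

    Suppose first that $k=0$. As $G$ is not complete, some colour class $U$ has at least two vertices. By Theorem~\ref{thm:independent}, $N[v]$ spans all the colours for some $v\in U$. For $u\in U\setminus\{v\}$, so does $N(v)\cup\{u\}$, which induces a bipartite graph by~(a).

    Suppose now that $k\ge1$. Let $X=\{v_1,\dots,v_m\}$, with $m\le k+1$, be given by Theorem~\ref{thm:independent}. The sets $A_i\coloneqq N(v_i)\setminus\bigcup_{j<i}N(v_j)$ partition $N[X]\setminus X$. If $m=1$, then $G[N[X]]$ is $3$-colourable by~(a), and $3\le k+2$. If $m$ is even, group the sets $A_i$ in pairs, use two colours on each pair by~(b), and use one more on $X$. If $m\ge3$ is odd, colour $A_2\cup\dots\cup A_m$ in the same way with $m-1$ colours. Give one of them to $v_1$, which has no neighbour in that set, and use two more on $A_1\cup(X\setminus\{v_1\})$ by~(a). In both cases $\chi(G[N[X]])\le m+1\le k+2$.
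\end{proof}

\end{document}
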